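\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\de}{\partial}
\newcommand{\la}{{\boldsymbol\lambda}}
\newcommand{\mub}{{\boldsymbol\mu}}
\newcommand{\nub}{{\boldsymbol\nu}}
\newcommand{\deb}{{\boldsymbol\partial}}
\newcommand{\xb}{{\boldsymbol x}}
\newcommand{\yb}{{\boldsymbol y}}
\newcommand{\ber}{{\textstyle\int}}

\title[The conformal structure of $E(4,4)$]{A short construction of the conformal structure and of the duality for $E(4,4)$}
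\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantarini, Caselli and Kac proved, with the help of a computer, that $E(4,4)$ is the annihilation algebra of a Lie conformal superalgebra of type $(4,4)$, and deduced a duality for its continuous modules. We give a short proof. The conformal superalgebra is obtained as the space of formal eigenvectors of the eight translations of $E(4,4)$, and it inherits its axioms from $E(4,4)$. Afterwards we derive by hand its explicit $\lambda$-bracket and the realization of $E(4,4)$ by vector fields in $(4|4)$ variables.
\end{abstract}

\maketitle

\section{Introduction}

Cantarini, Caselli and Kac showed in \cite{CCK} how to dualize continuous modules over a linearly compact Lie superalgebra $L$. Their functor requires a presentation of $L$ as the annihilation algebra $\A(R)$ of a Lie conformal superalgebra $R$ of type $(r,s)$, that is, one whose $\lambda$-bracket depends on $r$ even and $s$ odd indeterminates. Type $(1,0)$ is the classical setting of \cite{K1}; for modules and their duals in that setting see \cite{CK0,BKLR}.

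For a $\Z$-graded $L$, the modules of most interest are the parabolic Verma modules
\[
M(F)=\Ind_{L_{\geq0}}^{L}F,\qquad \dim F<\infty .
\]
Their duals were computed in \cite{CCK} under a compatibility condition between $R$ and the grading, called a $D$-conformal structure (Definition \ref{Dconf}). The dual of $M(F)$ is then induced from $F^*$, shifted by the character
\begin{equation}\label{chi}
\chi(u)=\str(\ad u|_{L/L_{\geq0}}),\qquad u\in L_{\geq 0}.
\end{equation}
That paper covers four of the five exceptional superalgebras in the classification \cite{K}. The fifth is the subject of the main result of \cite{CCK3}: \emph{there is a Lie conformal superalgebra $RE(4,4)$ of type $(4,4)$ such that $\A(RE(4,4))\cong E(4,4)$ and $E(4,4)$ has a $D$-conformal structure over it. Hence the duality functor exists for $E(4,4)$, with $\chi=0$ and $M(F)^\vee\cong M(F^*)$.} The degenerate Verma modules over $E(4,4)$ have since been classified in \cite{CCK4}.

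The proof in \cite{CCK3} starts from eight explicit elements of the Lie conformal superalgebra $RW(4,4)$. It determines the relations among them, and verifies by computer that the submodule they generate is closed under the $\lambda$-bracket. It then checks an explicit embedding of $E(4,4)$ into $W(4,4)$, and compares the two constructions.

In the present paper we prove the same result without these steps. Let $v_1,\dots,v_8$ be the standard basis of the negative part of $L=E(4,4)$. We take for $R$ the span of the homogeneous series $a(\la)\in L[[\la]]$ such that $[v_i,a(\la)]=\lambda_ia(\la)$ for all $i$, and we set
\[
[a_\la b](\nub)=[a(\la),b(\nub-\la)].
\]
This space is closed under the bracket because eigenvalues add, and the conformal axioms are the Lie superalgebra axioms of $L$. What has to be shown is that there are enough such series. The four even equations are solved by an exponential. The four odd ones are solved by applying $\prod_{i=5}^8(\lambda_i-\ad v_i)$, whose factors anticommute and have square zero.

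The complete proof is in Section \ref{sec3}: the $D$-conformal structure is Corollary \ref{main} and the duality is Corollary \ref{duality}. Section \ref{sec4} is not needed for it. There we show that $R$ is the very algebra of \cite{CCK3}, and we derive by hand the bracket formula that was checked there by computer. No result of \cite{CCK3} is used.

The ingredients have earlier sources. The definition of $R$ is a super version, written with generating series, of the reconstruction functor of Bakalov, D'Andrea and Kac \cite[\S 11]{BDK}. The treatment of the odd equations is analogous to the way Heluani and Kac \cite{HK} build a superfield from a field and odd translation operators. The proof of Corollary \ref{duality} is a special case of the computation of duals in \cite[\S 3]{CCK}, and the embedding in Section \ref{sec4} is an instance of the classical realization of transitive Lie algebras by vector fields \cite{Blat}. We also recall that $E(4,4)$ was described inside $W(4,4)$ by Shchepochkina \cite{Sh}. Our contribution is the observation that the first two ideas together settle the case of $E(4,4)$.

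Throughout, $\F$ is any field of characteristic zero.

\section{Lie conformal superalgebras of type $(r,s)$ and $D$-conformal structures}

This section fixes the terminology, which is that of \cite{CCK,CCK3}.

Each of $\la,\mub,\nub,\deb,\yb$ stands for $r+s$ supercommuting variables. The $i$-th variable has parity $p_i$, where $p_i=\bar0$ for $i\leq r$ and $p_i=\bar1$ for $i>r$. The sign rule is always in force. In particular, it extends linear and bilinear maps to polynomials and series, and it turns left actions into right actions: $a\de_i=(-1)^{p_ip(a)}\de_ia$, and likewise for $\lambda_i$, $y_i$ and $\de_{y_i}$.

\begin{definition}\label{lcsa}
A \emph{Lie conformal superalgebra of type $(r,s)$} is an $\F[\deb]$-supermodule $R$ with an even linear map $R\otimes R\to\F[\la]\otimes R$, $a\otimes b\mapsto[a_\la b]$, such that
\begin{align}
&[(\de_ia)_\la b]=-\lambda_i[a_\la b],\qquad [a_\la(b\de_i)]=[a_\la b](\de_i+\lambda_i),\label{sesq}\\
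&[b_\la a]=-(-1)^{p(a)p(b)}[a_{-\la-\deb}b],\label{skew}\\
&[a_\la[b_\mub c]]=[[a_\la b]_{\la+\mub}c]+(-1)^{p(a)p(b)}[b_\mub[a_\la c]].\label{jacobi}
\end{align}
It is \emph{$\Z$-graded} if $R=\bigoplus_dR_d$, each $\de_i$ has degree $-2$, and the bracket preserves degrees when $\deg\lambda_i=-2$.
\end{definition}

\begin{definition}
Put $\tilde R=R\otimes\F[[\yb]]$. The \emph{annihilation algebra} of $R$ is the Lie superalgebra
\[
\A(R)=\tilde R\Big/\sum_i(\de_i+\de_{y_i})\tilde R,
\]
with the following bracket: if $[a_\la b]=\sum_kQ_k(\la)c_k$ and $f,g\in\F[[\yb]]$, then
\[
[fa,bg]=\sum_k\big(fQ_k(\deb_\yb)\big)c_k\,g.
\]
A $\Z$-grading of $R$ induces one of $\A(R)$, with $\deg y_i=2$.
\end{definition}

The even series $e^{\yb\la}=\exp(\sum_iy_i\lambda_i)$ satisfies $\de_{y_i}e^{\yb\la}=\lambda_ie^{\yb\la}$ and $e^{\yb\la}e^{\yb\mub}=e^{\yb(\la+\mub)}$. Therefore the series $a_\la=e^{\yb\la}a\in\A(R)[[\la]]$ satisfy (cf.\ \cite[\S2]{CCK})
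\begin{equation}\label{series}
\de_{y_i}a_\la=\lambda_ia_\la,\qquad [a_\la,b_\mub]=[a_\la b]_{\la+\mub}.
\end{equation}

\begin{definition}\label{Dconf}
A linearly compact Lie superalgebra $L$ has a \emph{$D$-conformal structure} over $R$ if
\begin{enumerate}
\item $R$ is $\Z$-graded and $L\cong\A(R)$;
\item $\A(R)_j$ is zero for $j<-3$ and purely odd for $j=-1,-3$;
\item $\ad$ maps $\A(R)_{-2}$ bijectively onto the space $D$ of derivations of $\A(R)$ spanned by $\de_{y_1},\dots,\de_{y_{r+s}}$.
\end{enumerate}
\end{definition}

Given such a structure, let $v_i\in\A(R)_{-2}$ be defined by $\ad v_i=\de_{y_i}$, and let $\de_i$ act on $L$-modules as $-v_i$. An $L$-module is \emph{continuous} if each vector is killed by an open subspace of $L$. Let $\mathcal P$ be the category of continuous $L$-modules which, as in \cite{CCK}, are finitely generated over $\F[\deb]$. For $M$ in $\mathcal P$, let $M^\vee$ be the superspace of linear maps $f_\mub\colon M\to\F[\mub]$ such that $f_\mub(\de_im)=(-1)^{p_ip(f)}\mu_if_\mub(m)$. The following statement is a formal consequence of the axioms. It enters only in Corollary \ref{duality}.

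\begin{proposition}[{\cite[\S3]{CCK}}]\label{functor}
The formula
\begin{equation}\label{dual}
(a_\la f)_\mub(m)=-(-1)^{p(a)p(f)}f_{\mub-\la}(a_\la m),\qquad a\in R,
\end{equation}
makes $M^\vee$ a continuous $L$-module, in which $(v_if)_\mub=\mu_if_\mub$. With morphisms sent to their transposes, $M\mapsto M^\vee$ is a contravariant functor, called the duality functor.
\end{proposition}

\section{The Lie conformal superalgebra $RE(4,4)$}\label{sec3}

From now on $r=s=4$ and $L=E(4,4)$ (see \cite[\S5.3]{CK2}). The even part of $L$ is the Lie algebra of formal vector fields $X$ in the even variables $\xb=(x_1,\dots,x_4)$, and the odd part consists of the formal one-forms $\omega$. The remaining brackets are
\[
[X,\omega]=L_X\omega-\tfrac12(\diver X)\,\omega,\qquad
[\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega',
\]
where $L_X$ is the Lie derivative and $X$ is identified with the three-form $\iota_X(dx_1\wedge\dots\wedge dx_4)$.

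Put $v_i=\de_{x_i}$ and $v_{i+4}=dx_i$ for $i\leq4$, and let $V$ be the span of $v_1,\dots,v_8$. Three properties of $L$ can be read off from the definition, and we need no others until Corollary \ref{duality}.
\begin{itemize}
\item[(E1)] $L=\F[[\xb]]\otimes V$, and $[v_i,gv]=(\de_{x_i}g)v$ for $i\leq4$, $g\in\F[[\xb]]$, $v\in V$.
\item[(E2)] Setting $\deg x_i=2$ and $\deg v_i=-2$ gives a Lie superalgebra grading $L=\prod_{j\geq-2}\g_j$, twice the principal one. Here $\g_{-2}=V$, and $\g_j=0$ for odd $j$. In particular $[V,V]=0$.
\item[(E3)] $[v,\sum_{i\leq4}x_iv_i]=v$ for all $v\in V$.
\end{itemize}

\begin{definition}
Let $R_d$ be the space of series $a(\la)\in L[[\la]]$ such that
\begin{equation}\label{eigen}
[v_i,a(\la)]=\lambda_i\,a(\la),\qquad i=1,\dots,8,
\end{equation}
and such that the coefficient of every monomial $\lambda_{i_1}\cdots\lambda_{i_n}$ lies in $\g_{d+2n}$. We let $R=RE(4,4)=\bigoplus_dR_d$, with the $\F[\deb]$-module structure
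\[
(\de_ia)(\la)=-\lambda_i\,a(\la).
\]
\end{definition}

We write $\bar u=u|_{\xb=0}$ for the component of $u\in L$ in $V$, and $e^{\la\xb}=\exp(\sum_{i\leq4}\lambda_ix_i)$. By (E1), the first four equations in \eqref{eigen} say that
\begin{equation}\label{exp}
a(\la)=e^{\la\xb}\,\bar a(\la).
\end{equation}
For $a\in R$, the degree condition makes $\bar a(\la)$ a polynomial. Finally, we put $T_i=\lambda_i-\ad v_i$, and we denote by $\ber$ the operation of taking the coefficient of $\lambda_5\lambda_6\lambda_7\lambda_8$. Its result is a series in $\lambda_1,\dots,\lambda_4$.

\begin{proposition}\label{basis}
The map $\ber$ is injective on $R$. The series
\[
\beta_i(\la)=T_5T_6T_7T_8\,(e^{\la\xb}v_i),\qquad i=1,\dots,8,
\]
lie in $R_{-10}$, satisfy $\ber\beta_i=e^{\la\xb}v_i$, and form a basis of $R$ over $\F[\de_1,\dots,\de_4]$. In particular $R_d=0$ for $d>-10$.
\end{proposition}

\begin{proof}
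Since $[V,V]=0$, the operators $T_j$ supercommute. For $j\leq4$ we have $T_j(e^{\la\xb}v_i)=0$, and for $j\geq5$ we have $T_j^2=0$. So all $T_j$ kill $\beta_i$, and $\beta_i\in R_{-10}$. Expanding the product gives $\ber\beta_i=e^{\la\xb}v_i$.

Let $0\neq a\in R$, and let $a'$ be its nonzero component of highest degree in $\lambda_5,\dots,\lambda_8$. The operators $\ad v_j$ preserve this degree, so \eqref{eigen} gives $\lambda_ja'=0$ for all $j\geq5$. Hence $a'$ is a multiple of $\lambda_5\lambda_6\lambda_7\lambda_8$, and $\ber a\neq0$.

For any $a\in R$, by \eqref{exp} there are unique polynomials $q_i$ with $\ber a=\sum_iq_i(\lambda_1,\dots,\lambda_4)e^{\la\xb}v_i$. As $\ber$ is injective, this equation is equivalent to $a=\sum_iq_i(-\de_1,\dots,-\de_4)\beta_i$.
\end{proof}

\begin{theorem}\label{conformal}
The formula
\begin{equation}\label{bracket}
[a_\la b](\nub)=[a(\la),b(\nub-\la)]
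\end{equation}
makes $R$ a $\Z$-graded Lie conformal superalgebra of type $(4,4)$.
\end{theorem}

\begin{proof}
Let $a\in R_d$ and $b\in R_{d'}$. The derivation $\ad v_i$ multiplies the right-hand side of \eqref{bracket} by $\lambda_i+(\nu_i-\lambda_i)=\nu_i$. So the coefficient of a monomial $\lambda_{i_1}\cdots\lambda_{i_n}$ in it, viewed as a series in $\nub$, lies in $R_{d+d'+2n}$. This space is zero for large $n$ by Proposition \ref{basis}. Thus $[a_\la b]$ is an element of $\F[\la]\otimes R$, of degree $d+d'$ and of parity $p(a)+p(b)$.

On series in $\nub$, the operator $\de_i$ is multiplication by $-\nu_i$. Hence
\begin{align*}
[(\de_ia)_\la b](\nub)&=-\lambda_i\,[a(\la),b(\nub-\la)],\\
[a_\la(b\de_i)](\nub)&=[a(\la),b(\nub-\la)]\,(-\nu_i+\lambda_i),\\
[a_{-\la-\deb}b](\nub)&=[a(\nub-\la),b(\la)],\\
[a_\la[b_\mub c]](\nub)&=[a(\la),[b(\mub),c(\nub-\la-\mub)]],\\
[[a_\la b]_{\la+\mub}c](\nub)&=[[a(\la),b(\mub)],c(\nub-\la-\mub)].
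\end{align*}
The first two lines are \eqref{sesq}. The third reduces \eqref{skew} to the skew-symmetry of $L$, and the last two reduce \eqref{jacobi} to the Jacobi identity of $L$.
\end{proof}

\begin{theorem}\label{iso}
The rule $\pi(a_\la)=a(\la)$ defines an isomorphism of $\Z$-graded Lie superalgebras $\pi\colon\A(R)\to E(4,4)$. For every power series $g$ in four variables,
\begin{equation}\label{pi}
\pi\big(g(y_1,\dots,y_4)\,y_5y_6y_7y_8\,\beta_i\big)=g(x_1,\dots,x_4)\,v_i.
\end{equation}
\end{theorem}

\begin{proof}
The coefficients of $e^{\yb\la}$ form a basis of $\F[\yb]$, so $e^{\yb\la}a\mapsto a(\la)$ defines a linear map $R\otimes\F[\yb]\to L$. It preserves parity and degree, and so it extends by continuity to $\tilde R$. It sends $(\de_i+\de_{y_i})(e^{\yb\la}a)$ to $-\lambda_ia(\la)+\lambda_ia(\la)=0$, and therefore induces a map $\pi$ on $\A(R)$. By \eqref{series} and \eqref{bracket},
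\[
\pi([a_\la,b_\mub])=[a_\la b](\la+\mub)=[a(\la),b(\mub)],
\]
so $\pi$ is a homomorphism. Since $\ber e^{\yb\la}=\exp(\sum_{i\leq4}\lambda_iy_i)\,y_5y_6y_7y_8$, applying $\ber$ to $\pi(e^{\yb\la}\beta_i)=\beta_i(\la)$ gives \eqref{pi}.

Consider $fa\in\A(R)$, with $f\in\F[[\yb]]$ and $a\in R$. The series $f$ is a finite sum of iterated odd derivatives of series of the form $g(y_1,\dots,y_4)y_5y_6y_7y_8$. In $\A(R)$ a derivative may be moved from one tensor factor to the other, up to sign. Move the odd derivatives to $a$, expand the result in the basis $\beta_i$, and move the resulting even derivatives back. This shows that every element of $\A(R)$ has the form $\sum_ig_i(y_1,\dots,y_4)y_5y_6y_7y_8\beta_i$. By \eqref{pi} and (E1), $\pi$ is bijective.
\end{proof}

\begin{corollary}\label{main}
$E(4,4)$ has a $D$-conformal structure over $RE(4,4)$.
\end{corollary}

\begin{proof}
Conditions (1) and (2) of Definition \ref{Dconf} follow from Theorems \ref{conformal} and \ref{iso} and from (E2). By \eqref{series} and \eqref{eigen}, $\pi$ carries $\de_{y_i}$ to $\ad v_i$. Thus $\ad$ maps $\g_{-2}=V$ onto $D$, and it is injective on $V$ by (E3).
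\end{proof}

For $a\in R$ with $\bar a(\la)=\sum_lP_l(\la)v_l$, we put $a(\la;\mub)=\sum_lP_l(\la)\mu_l$.

\begin{corollary}\label{duality}
The duality functor exists for $L=E(4,4)$, and the character \eqref{chi} vanishes. For every finite-dimensional continuous $L_{\geq0}$-module $F$, in particular for every finite-dimensional $\g_0$-module extended trivially to $L_{\geq 0}$, we have $M(F)^\vee\cong M(F^*)$.
\end{corollary}

\begin{proof}
The functor is given by Corollary \ref{main} and Proposition \ref{functor}. The character $\chi$ is zero on odd elements and in positive degrees. Moreover $\ad(x_i\de_{x_j})$ has trace $-\delta_{ij}$ on $V_{\bar0}$ and trace $\delta_{ij}-2\delta_{ij}$ on $V_{\bar1}$. So $\chi=0$.

The last assertion can now be quoted from \cite{CCK} for $\g_0$-modules, but a direct argument is short. For $a\in R$, put $a_+(\la)=a(\la)-\bar a(\la)$. By \eqref{eigen}, $\ad a_+(\la)$ acts on $L/L_{\geq0}=V$ by $v_l\mapsto-\bar a(\la)\lambda_l$. This operator has supertrace $-a(\la;\la)$, so $a(\la;\la)=0$.

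Since $M(F)=\F[\deb]\otimes F$, restriction to $F$ identifies $M(F)^\vee$ with $\F[\mub]\otimes F^*$, the free $U(V)$-module on $F^*$. Let $f\in F^*$ and $m\in F$. We have $a_\la m=-a(\la;\deb)m+a_+(\la)m$, so \eqref{dual} reads
\[
(a_\la f)_\mub(m)=a(\la;\mub-\la)f(m)-(-1)^{p(a)p(f)}f(a_+(\la)m).
\]
As $a(\la;\la)=0$, the first term on the right is $(\bar a(\la)f)_\mub(m)$. So $a_+(\la)$ acts on $F^*$ by the contragredient action. The coefficients of the series $a_+(\la)$ span a dense subspace of $L_{\geq0}$, by Theorem \ref{iso}. Hence $F^*\to M(F)^\vee$ is a morphism of $L_{\geq0}$-modules. The induced morphism $M(F^*)\to M(F)^\vee$ is bijective, because both sides are free over $U(V)$ on $F^*$.
\end{proof}

\section{Explicit formulas and the embedding into $W(4,4)$}\label{sec4}

In this section we compute the generators and the bracket of $R$, and compare them with those of \cite{CCK3}. Put $\theta=\lambda_5\lambda_6\lambda_7\lambda_8$ and
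\[
\lambda_1^*=\lambda_6\lambda_7\lambda_8,\quad
\lambda_2^*=-\lambda_5\lambda_7\lambda_8,\quad
\lambda_3^*=\lambda_5\lambda_6\lambda_8,\quad
\lambda_4^*=-\lambda_5\lambda_6\lambda_7,
\]
with $\lambda_i^*=0$ for $i\geq5$. For an $8$-tuple $w$, let
\[
C_w=\sum_{l=1}^4(\lambda_lw_{l+4}+\lambda_{l+4}w_l),\qquad N_w=\sum_{l=1}^4\lambda_l^*w_{l+4}.
\]
We also set
\[
B=\sum_{l=1}^4\lambda_l\lambda_{l+4},\quad
S_i=\lambda_iB-2\lambda_i^*,\quad
K=\sum_{l=1}^4\lambda_lv_{l+4},\quad
Z=\sum_{l=1}^4\lambda_{l+4}v_l,
\]
so that $C_v=K+Z$. The elements $B,K,Z$ are odd and $N_v$ is even. For $i\leq8$ and $j\leq4$,
\begin{equation}\label{scalars}
\begin{gathered}
B^2=0,\qquad B\lambda_i^*=\lambda_i\theta,\qquad S_iB=2\lambda_i\theta,\\
\lambda_j^*Z=-\theta v_j,\qquad \lambda_{j+4}N_v=\theta v_{j+4}.
\end{gathered}
\end{equation}

For $u,w\in\F[\la]\otimes V$, let $u\circ w=e^{-\la\xb}[u,e^{\la\xb}w]$. The definition of $E(4,4)$ gives, for $i,j\leq4$,
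\[
v_i\circ w=\lambda_iw,\qquad
v_{i+4}\circ v_j=\tfrac12\lambda_jv_{i+4}-\delta_{ij}K,\qquad
v_{i+4}\circ v_{j+4}=\sum_{m,n\leq4}\epsilon_{ijmn}\lambda_mv_n,
\]
where $\epsilon$ is the alternating symbol. Using $\sum_l\epsilon_{ljmn}\lambda_l^*=\lambda_{j+4}\lambda_{m+4}\lambda_{n+4}$, we obtain for $j\leq4$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
u& v_{j+4}\circ u& u\circ v_j& u\circ v_{j+4}\\ \hline
K&0&-\frac12\lambda_jK&0\\
Z&\lambda_{j+4}K-\frac12Bv_{j+4}&Bv_j&Bv_{j+4}\\
N_v&\lambda_{j+4}BZ&\frac12\lambda_jN_v-\lambda_j^*K&\lambda_{j+4}BZ
\end{array}
\end{equation}
To match the normalization of \cite{CCK3}, we put $\alpha_i=-c_i\beta_i$, where $c_i=2$ for $i\leq4$ and $c_i=1$ for $i\geq5$. The expression $A_i$ below is modelled on the generators found there.

\begin{proposition}\label{generators}
We have $\alpha_i(\la)=-e^{\la\xb}A_i$, where $A_i=S_iC_v+\lambda_iN_v$.
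\end{proposition}

\begin{proof}
Fix $j\leq4$ and consider the odd operator $t(u)=e^{-\la\xb}T_{j+4}(e^{\la\xb}u)=\lambda_{j+4}u-v_{j+4}\circ u$. By \eqref{table},
\[
t(C_v)=\lambda_{j+4}Z+\tfrac12Bv_{j+4},\qquad t(N_v)=\theta v_{j+4}-\lambda_{j+4}BZ.
\]
Hence $t(BC_v+N_v)=\theta v_{j+4}$ and $t(2\lambda_i^*C_v)=\lambda_i\theta v_{j+4}$. Now $A_i=\lambda_i(BC_v+N_v)-2\lambda_i^*C_v$, and $\lambda_i\theta=0$ for $i\geq5$. So $t(A_i)=0$, and $e^{\la\xb}A_i\in R$. By \eqref{scalars} we have $\ber A_i=c_iv_i$, and we conclude by the injectivity of $\ber$.
\end{proof}

We shall use the following consequence of (E2):
\begin{equation}\label{leibniz}
\overline{[u,w]}=\overline{[\bar u,w]}+\overline{[u,\bar w]},\qquad u,w\in L.
\end{equation}

\begin{theorem}\label{formula}
For $i,j=1,\dots,8$,
\[
[{\alpha_i}_\la\alpha_j]=(\lambda_i\lambda_jB-2\lambda_i\lambda_j^*-2\lambda_j\lambda_i^*)C_\alpha+3\lambda_i\lambda_jN_\alpha+(S_iC_\de+\lambda_iN_\de)\alpha_j.
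\]
\end{theorem}

\begin{proof}
For $\gamma\in\F[\la]\otimes R$, let $\tau(\gamma)$ be the coefficient of $\nu_5\nu_6\nu_7\nu_8$ in $\bar\gamma(\nub)$. By Proposition \ref{basis}, $\tau$ is injective and $\tau(\alpha_l)=-c_lv_l$. Thus $\tau(C_\alpha)=-(K+2Z)$ and $\tau(N_\alpha)=-N_v$.

Take $\gamma=[{\alpha_i}_\la\alpha_j]-(S_iC_\de+\lambda_iN_\de)\alpha_j$. Since $\de_l$ acts on $R$ as $-\ad v_l$,
\[
\gamma(\nub)=c_j[e^{\la\xb}A_i,\beta_j(\nub-\la)]-c_j[A_i,\beta_j(\nub)].
\]
The coefficient of $\nu_5\nu_6\nu_7\nu_8$ here is $c_j[e^{\la\xb}A_i,e^{(\nub-\la)\xb}v_j]-c_j[A_i,e^{\nub\xb}v_j]$. We evaluate it at $\xb=0$ by \eqref{leibniz}. The expression $\overline{[A_i,e^{\nub\xb}v_j]}$ is linear in $\nub$, and $[e^{\la\xb}A_i,v_j]=-e^{\la\xb}A_i\lambda_j$ by \eqref{eigen}. This gives
\[
\tau(\gamma)=-c_j(A_i\circ v_j+A_i\lambda_j).
\]
Write $S_{ij}=\lambda_i\lambda_jB-2\lambda_j\lambda_i^*$. Then $A_i\lambda_j=S_{ij}(K+Z)+\lambda_i\lambda_jN_v$, while \eqref{scalars} and \eqref{table} give
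\[
A_i\circ v_j=\begin{cases}
-\frac12S_{ij}K-\lambda_i\lambda_j^*(K+2Z)+\frac12\lambda_i\lambda_jN_v&\text{if }j\leq4,\\[2pt]
S_{ij}Z+2\lambda_i\lambda_jN_v&\text{if }j\geq5.
\end{cases}
\]
In both cases $\tau(\gamma)=-(S_{ij}-2\lambda_i\lambda_j^*)(K+2Z)-3\lambda_i\lambda_jN_v$. Hence $\gamma=(S_{ij}-2\lambda_i\lambda_j^*)C_\alpha+3\lambda_i\lambda_jN_\alpha$.
\end{proof}

Let $W(4,4)$ be the Lie superalgebra of continuous derivations of $\F[[\yb]]$, graded by $\deg y_i=2$. The Lie conformal superalgebra $RW(4,4)$ of \cite{CCK} is the free $\F[\deb]$-module on generators $a_1,\dots,a_8$, where $p(a_i)=p_i$, with $[{a_i}_\la a_j]=(\de_i+\lambda_i)a_j+a_i\lambda_j$. Define the homogeneous quartic polynomials $P_{il}$ by $A_i=\sum_{l=1}^8P_{il}(\la)v_l$.

\begin{theorem}\label{embedding}
The map
\[
\Phi\big(g(\xb)v_i\big)=\frac1{c_i}\sum_{l=1}^8\Big(P_{il}(\deb_\yb)\big(g(y_1,\dots,y_4)\,y_5y_6y_7y_8\big)\Big)\,\de_{y_l}
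\]
is a graded embedding of $E(4,4)$ into $W(4,4)$. The assignment $\alpha_i\mapsto\sum_lP_{il}(\deb)a_l$ extends to an embedding of $RE(4,4)$ into $RW(4,4)$.
\end{theorem}

\begin{proof}
For $a\in R$, put $\hat a(\la)=e^{\yb\la}a(\la;\deb_\yb)\in W(4,4)[[\la]]$. By \eqref{leibniz} and \eqref{eigen},
\[
\overline{[a(\la),b(\mub)]}=a(\la;\mub)\,\bar b(\mub)-(-1)^{p(a)p(b)}b(\mub;\la)\,\bar a(\la).
\]
The bracket of the vector fields $\hat a(\la)$ and $\hat b(\mub)$ is $e^{\yb(\la+\mub)}$ times the same expression, with $\de_{y_l}$ in place of $v_l$. In other words,
\begin{equation}\label{hat}
[\hat a(\la),\hat b(\mub)]=\widehat{[a_\la b]}(\la+\mub).
\end{equation}
As in the proof of Theorem \ref{iso}, $a_\la\mapsto\hat a(\la)$ therefore defines a graded homomorphism $E(4,4)\cong\A(R)\to W(4,4)$. Applying $\ber$ to $\hat\alpha_i(\la)=-\sum_l(P_{il}(\deb_\yb)e^{\yb\la})\de_{y_l}$ shows that this homomorphism is $\Phi$. It is injective, because $\Phi(gv_i)$ reduces to $g(y_1,\dots,y_4)\de_{y_i}$ at $y_5=\dots=y_8=0$.

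Identify $Q(\deb)a_l\in RW(4,4)$ with the series $-Q(-\la)e^{\yb\la}\de_{y_l}$. The bracket \eqref{bracket} of such series is sesquilinear and gives $[{a_i}_\la a_j]=(\de_i+\lambda_i)a_j+a_i\lambda_j$, so it is the bracket of $RW(4,4)$. By \eqref{hat}, $a\mapsto\hat a$ is thus a homomorphism $R\to RW(4,4)$. It is injective by \eqref{exp}, and it sends $\alpha_i$ to $\sum_lP_{il}(-\deb)a_l=\sum_lP_{il}(\deb)a_l$.
\end{proof}

\begin{remark}
The elements $\sum_lP_{il}(\deb)a_l$ are the eight generators by which $RE(4,4)$ is defined in \cite[\S3]{CCK3}, so the two definitions agree. Under this identification, Theorem \ref{formula} is the bracket formula of \cite[\S3]{CCK3}, where $\lambda_i^*$ is written $\mu_i$. By \eqref{pi}, $\pi^{-1}$ is the isomorphism $\Psi$ of \cite[\S4]{CCK3}.
\end{remark}

\end{document}
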